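\documentclass[reqno, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Op}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\LC}{\mathcal{LC}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sob}{\mathsf s}
\DeclareMathOperator{\pt}{pt}
\newcommand{\Frm}{\mathbf{Frm}}
\newcommand{\MTP}{\mathbf{MT_P}}
\newcommand{\TDMTP}{\mathbf{TDMT_P}}
\newcommand{\SMTP}{\mathbf{SMT_P}}
\newcommand{\TopS}{\mathbf{Top_S}}

\title{A direct proof of the equivalence between frames and MT-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
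\subjclass[2020]{18F70; 06D22; 06E25; 54E05; 54D10}
\keywords{Frame, interior algebra, proximity morphism, Funayama envelope, $T_D$-separation}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bezhanishvili, Raviprakash, Suarez, and Walters-Wayland that the category of frames is equivalent to that of MT-algebras and proximity morphisms, and to its full subcategory of $T_D$-algebras. The proof rests on one formula, which extends a frame morphism from the open elements of an arbitrary MT-algebra to the whole algebra. The same formula shows that proximity morphisms form a category and yields the duality for sober maps.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A topological space can be studied algebraically through its frame of open sets \cite{Joh82,PP12} or, following McKinsey and Tarski \cite{MT44}, through the interior operator on its powerset. The pointfree form of the second approach is the theory of MT-algebras \cite{BR23}, which are complete boolean algebras with an interior operator. The open elements of an MT-algebra $M$ form a frame $\Op M$, and by a theorem of Funayama \cite{Fun59} all frames are obtained in this way. Other proofs of Funayama's theorem are due to Gr\"atzer \cite[Sec.~II.4]{Gra11}, to Isbell (see \cite[Sec.~II.2]{Joh82}), and recently to Bezhanishvili and Holliday \cite{BH26}. For a frame $L$, these three produce the same algebra $\F L$, the Funayama envelope of $L$ (see \cite{BGJ13,BH26}).

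Bezhanishvili, Raviprakash, Suarez, and Walters-Wayland \cite{BRSW25} found the morphisms that turn this correspondence into an equivalence. Their main result is that MT-algebras and proximity morphisms form a category $\MTP$, that $\Op$ and $\F$ are quasi-inverse functors between $\MTP$ and the category $\Frm$ of frames, and that this remains true if only $T_D$-algebras are admitted \cite[Thms.~3.13, 4.13, 4.18]{BRSW25}. In their proof, a frame morphism is lifted first to boolean envelopes, by the universal property, and then to MacNeille completions. To compare $M$ with $\F\Op M$, both the envelope of $\Op M$ and its completion are embedded in $M$. The axioms of a proximity morphism are checked for five kinds of maps (identities, composites, the lifts, and two comparison maps), partly by means of results on de Vries algebras. The sequel \cite{BRSW26}, which treats Raney extensions, builds its category by similar separate verifications.

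Our aim is to prove the same theorem with a single verification. Given MT-algebras $M,N$ and a frame morphism $h:\Op M\to\Op N$, we send $a\in M$ to the join of all $h(u)\wedge\neg h(v)$ with $u,v$ open and $u\wedge\neg v\le a$. Since all such pairs $(u,v)$ are used at once, there is no question of well-definedness, and the map is readily seen to preserve $0$ and binary meets. The point is that the remaining axioms then come from complementation: the values of the map at $u\wedge\neg v$ and at its complement are disjoint, and they lie above two complementary elements. This observation replaces the universal property of the envelope, the two embeddings, and all use of de Vries algebras. The category laws, functoriality, and naturality are then inherited from $\Frm$.

No result of \cite{BRSW25} is used, and Funayama's theorem is proved rather than quoted. Apart from the distributive laws of a complete boolean algebra, the proof of the equivalence takes for granted only the existence of the boolean envelope and of the MacNeille completion, which is needed to define $\F L$ in the first place. It consists of Theorem~\ref{thm: extension}, Corollary~\ref{cor: category}, Lemma~\ref{lem: Funayama}, and Theorem~\ref{thm: main}. As a further application, we derive the duality of \cite[Sec.~6]{BRSW25} for sober maps in a few lines.

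Several ingredients are known. The uniqueness part of Theorem~\ref{thm: extension} is \cite[Lem.~6.9]{BRSW25}, and the computation with meets is the usual one (compare \cite[Thm.~3.13]{BRSW25}). That conditions on joins and on complements can be traded for each other is familiar from de Vries morphisms (see \cite[Lem.~2.2]{Bez12} and \cite[Lem.~3.8]{BRSW25}). Lemma~\ref{lem: Funayama} is a condensed form of Gr\"atzer's argument. Finally, the existence of a lift of $h$ is noted in \cite[Sec.~6]{BRSW25} as a consequence of the equivalence. What we add is a direct proof of this last fact, from which the equivalence is then deduced.

\section{Preliminaries}

In this section we fix notation and state the standard facts that will be needed.

\subsection{Frames and boolean algebras}\label{sec: boolean}

A \emph{frame} is a complete lattice in which binary meets distribute over arbitrary joins. Every complete boolean algebra is a frame. A \emph{subframe} is a subset closed under finite meets and arbitrary joins, and the morphisms of $\Frm$ are the maps that preserve these operations.

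In a boolean algebra we write $a\setminus b$ for the \emph{difference} $a\wedge\neg b$. Then $a\setminus b=0$ iff $a\le b$, and
\begin{equation}\label{eq: differences}
(a\setminus b)\wedge(c\setminus d)=(a\wedge c)\setminus(b\vee d),
\qquad
\neg(a\setminus b)=(1\setminus a)\vee(b\setminus 0).
\end{equation}
Hence, the boolean subalgebra generated by a bounded sublattice $L$ consists of the finite joins of differences of elements of $L$.

Each bounded distributive lattice $L$ is a bounded sublattice of a boolean algebra $\B L$ that it generates, its \emph{boolean envelope} \cite[Sec.~V.4]{BD74}. Each boolean algebra $B$ is a subalgebra of a complete boolean algebra $\overline B$ in which every element is a join from $B$, its \emph{MacNeille completion} \cite[\S35]{Sik69}. Our proofs use nothing else about these two constructions.

\subsection{MT-algebras}

An \emph{MT-algebra} is a complete boolean algebra $M$ with an operator $\square$ that preserves finite meets and satisfies $\square\square a=\square a\le a$. The fixpoints of $\square$ are called \emph{open}, and they form a subframe $\Op M$. Conversely, each subframe $L$ of a complete boolean algebra is the set of fixpoints of exactly one such operator, namely
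\begin{equation}\label{eq: interior}
\square a=\bigvee\{u\in L\mid u\le a\}.
\end{equation}
An \emph{isomorphism of MT-algebras} is a boolean isomorphism $f:M\to N$ with $f[\Op M]=\Op N$.

The \emph{locally closed} elements of $M$ are the members of
\[
\LC M=\{u\setminus v\mid u,v\in\Op M\}.
\]
They include the open elements and their complements. If every element of $M$ is a join from $\LC M$, then $M$ is a \emph{$T_D$-algebra}.

\section{Extending frame morphisms to proximity morphisms}

In this section we show that restriction to open elements is a bijection between proximity morphisms $M\to N$ and frame morphisms $\Op M\to\Op N$, and deduce that $\MTP$ is a category.

\begin{definition}\cite[Sec.~3]{BRSW25}\label{def: proximity}
Let $M,N$ be MT-algebras. A \emph{proximity morphism} is a map $f:M\to N$ such that
\begin{enumerate}[label=(P\arabic*)]
\item $f$ restricts to a frame morphism $\Op f:\Op M\to\Op N$;
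\item $f$ preserves binary meets;
\item $f(\bigvee S)=\bigvee f[S]$ whenever $S\subseteq\LC M$ is finite;
\item $f(a)=\bigvee\{f(x)\mid x\in\LC M,\ x\le a\}$ for all $a\in M$.
\end{enumerate}
For proximity morphisms $f:M\to N$ and $g:N\to K$, and for $a\in M$, put
\[
(g\star f)(a)=\bigvee\{g(f(x))\mid x\in\LC M,\ x\le a\},
\qquad
1_M(a)=\bigvee\{x\in\LC M\mid x\le a\}.
\]
\end{definition}

\begin{theorem}\label{thm: extension}
Let $M,N$ be MT-algebras and $h:\Op M\to\Op N$ a frame morphism. Then
\[
\widehat h(a)=\bigvee\{h(u)\setminus h(v)\mid u,v\in\Op M,\ u\setminus v\le a\}
\]
defines the unique proximity morphism $M\to N$ extending $h$. Moreover,
\begin{equation}\label{eq: values}
\widehat h(u\setminus v)=h(u)\setminus h(v)\quad\text{for all }u,v\in\Op M.
\end{equation}
\end{theorem}

\begin{proof}
The map $f=\widehat h$ is order preserving, and $f(0)=0$ because $u\le v$ implies $h(u)\le h(v)$. Let $u,v,u',v'$ be open, with $u\setminus v\le a$ and $u'\setminus v'\le b$. By \eqref{eq: differences}, $(u\wedge u')\setminus(v\vee v')\le a\wedge b$, so
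\[
\bigl(h(u)\setminus h(v)\bigr)\wedge\bigl(h(u')\setminus h(v')\bigr)
=h(u\wedge u')\setminus h(v\vee v')\le f(a\wedge b).
\]
Taking joins in the frame $N$ gives $f(a)\wedge f(b)\le f(a\wedge b)$. Thus, (P2) holds.

Now let $u,v\in\Op M$, and put $x=u\setminus v$ and $y=h(u)\setminus h(v)$. Then $y\le f(x)$. Since $1\setminus u$ and $v\setminus 0$ lie below $\neg x$, we also have $\neg y=\neg h(u)\vee h(v)\le f(\neg x)$. Therefore, for each $a\in M$,
\[
f(x\vee a)\wedge\neg y\le f(x\vee a)\wedge f(\neg x)=f(a\wedge\neg x)\le f(a).
\]
Consequently,
\[
f(x\vee a)\le y\vee f(a)\le f(x)\vee f(a)\le f(x\vee a),
\]
and equality holds throughout. This gives (P3) by induction on the size of $S$. Taking $a=0$ gives \eqref{eq: values}, which turns the definition of $f$ into (P4). Taking $v=0$ in \eqref{eq: values} shows that $f$ extends $h$, so (P1) holds as well.

For uniqueness, let $g$ be a proximity morphism extending $h$, and let $u,v\in\Op M$. By (P2) and (P3), the elements $g(v)$ and $g(\neg v)$ have meet $g(0)=0$ and join $g(1)=1$. Hence $g(\neg v)=\neg h(v)$, and so $g(u\setminus v)=h(u)\setminus h(v)$ by (P2). Now (P4) says that $g=\widehat h$.
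\end{proof}

\begin{corollary}\label{cor: category}
With composition $\star$ and identities $1_M$, MT-algebras and proximity morphisms form a category $\MTP$, and $\Op:\MTP\to\Frm$ is a full and faithful functor.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm: extension}, $f\mapsto\Op f$ and $h\mapsto\widehat h$ are mutually inverse bijections between proximity morphisms $M\to N$ and frame morphisms $\Op M\to\Op N$. For composable $f$ and $g$, applying \eqref{eq: values} twice gives $g(f(u\setminus v))=g(f(u))\setminus g(f(v))$ for open $u,v$. Thus, the formulas in Definition~\ref{def: proximity} read
\[
g\star f=\widehat{\Op g\circ\Op f}
\qquad\text{and}\qquad
1_M=\widehat{\id_{\Op M}}.
\]
So these maps are proximity morphisms, and the bijections carry $\star$ to $\circ$ and $1_M$ to $\id_{\Op M}$. The associativity and identity laws therefore follow from those of $\Frm$.
\end{proof}

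\section{The Funayama envelope and the equivalence}

In this section we realize each frame as the open elements of a $T_D$-algebra and obtain the main theorem. We then describe the isomorphisms between $T_D$-algebras.

\begin{definition}
The \emph{Funayama envelope} of a frame $L$ is $\F L=\overline{\B L}$.
\end{definition}

\begin{lemma}\label{lem: Funayama}
Each frame $L$ is a subframe of $\F L$. With the operator \eqref{eq: interior}, $\F L$ is a $T_D$-algebra such that $\Op\F L=L$.
\end{lemma}

\begin{proof}
By Section~\ref{sec: boolean}, $L$ is a bounded sublattice of $\F L$, and each element of $\F L$ is a join of differences of elements of $L$. So it suffices to show that the join $t$ of a set $S\subseteq L$ in $L$ is below its join $a$ in $\F L$. Let $u,v\in L$ with $u\setminus v\le\neg a$. Each $s\in S$ is disjoint from $u\setminus v$; that is, $s\wedge u\le v$. Since $L$ is a frame, $t\wedge u\le v$; that is, $u\setminus v\le\neg t$. As $\neg a$ is the join of such differences, $\neg a\le\neg t$, and hence $t\le a$.
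\end{proof}

For a frame morphism $h:L_1\to L_2$ we may now put $\F h=\widehat h:\F L_1\to\F L_2$. We write $\TDMTP$ for the full subcategory of $\MTP$ on the $T_D$-algebras.

\begin{theorem}\label{thm: main}
$\Op:\MTP\to\Frm$ and $\F:\Frm\to\MTP$ are quasi-inverse functors, and they restrict to an equivalence between $\TDMTP$ and $\Frm$. The inclusion $\TDMTP\hookrightarrow\MTP$ is an equivalence with quasi-inverse $\F\Op$.
\end{theorem}

\begin{proof}
By construction, $\Op\F$ is the identity on objects and morphisms. Since $\Op$ is a faithful functor, it follows that $\F$ preserves composition and identities. For an MT-algebra $M$, the algebras $M$ and $\F\Op M$ have the same frame of open elements. By Theorem~\ref{thm: extension}, $\id_{\Op M}$ extends to proximity morphisms $\zeta_M:\F\Op M\to M$ and $\varphi_M:M\to\F\Op M$. For each $f:M\to N$ in $\MTP$, we have
\[
\zeta_M\star\varphi_M=1_M,\qquad
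\varphi_M\star\zeta_M=1_{\F\Op M},\qquad
f\star\zeta_M=\zeta_N\star\F\Op f,
\]
because in each equation the two sides have the same image under $\Op$. Thus, $\zeta$ is a natural isomorphism from $\F\Op$ to the identity functor. The remaining assertions follow since $\F$ takes values in $\TDMTP$ by Lemma~\ref{lem: Funayama}.
\end{proof}

\begin{remark}
The equivalence is adjoint, with unit the identity and counit $\zeta$, since $\Op\zeta_M=\id_{\Op M}$ and $\zeta_{\F L}=1_{\F L}$. It is also the same equivalence as in \cite[Sec.~4]{BRSW25}. There the interior of $a\in\F L$ is the join of the elements $\square b$ with $b\in\B L$ and $b\le a$, where $\square b$ is the largest element of $L$ below $b$. These are exactly the elements of $L$ below $a$, so that operator is \eqref{eq: interior}. The proximity morphisms called $\F h$, $\zeta_M$, and $\varphi_M$ there agree with ours on open elements, and hence everywhere.
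\end{remark}

\begin{corollary}\label{cor: isos}
A proximity morphism $f:M\to N$ between $T_D$-algebras is invertible in $\MTP$ iff it is an isomorphism of MT-algebras. Hence, an MT-algebra $M$ is a $T_D$-algebra iff $\zeta_M$ is an isomorphism of MT-algebras.
\end{corollary}

\begin{proof}
If $f$ is an isomorphism of MT-algebras, then $\Op f$ is invertible, and so is $f$ by Corollary~\ref{cor: category}. Conversely, let $g$ be the inverse of $f$ in $\MTP$. Then $\Op g=(\Op f)^{-1}$, so $f[\Op M]=\Op N$, and by \eqref{eq: values} the ordinary composite $k=g\circ f$ fixes $\LC M$ pointwise. Since $k$ is order preserving and $M$ is a $T_D$-algebra, $a\le k(a)$ for all $a\in M$. Therefore,
\[
k(a)\wedge\neg a\le k(a)\wedge k(\neg a)=k(0)=0,
\]
and so $k(a)=a$. By symmetry, $f\circ g$ is also the identity function. Thus, $f$ is an order-isomorphism, and hence a boolean isomorphism. The last assertion follows from Lemma~\ref{lem: Funayama} and the invertibility of $\zeta_M$ in $\MTP$.
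\end{proof}

\begin{remark}
Corollary~\ref{cor: isos} recovers \cite[Thm.~6.5]{BR23} and \cite[Prop.~4.20]{BRSW25}. In the latter, ``order-isomorphism'' has to be read as including the condition $f[\Op M]=\Op N$. Indeed, the identity function from the powerset of the Sierpi\'nski space to that of the two-point discrete space is a proximity morphism between $T_D$-algebras, but its restriction to open elements is not invertible.
\end{remark}

\section{Duality for sober maps}

In this last section we apply Corollary~\ref{cor: category} to spaces, recovering \cite[Thm.~6.14, Cor.~6.15]{BRSW25}. For a space $X$, the powerset $\Pow X$ is an MT-algebra whose frame of open elements is the topology $\Omega X$. An MT-algebra is \emph{spatial} if it is isomorphic, as an MT-algebra, to some $\Pow X$. The spatial MT-algebras determine a full subcategory $\SMTP$ of $\MTP$.

We use the following standard facts (see, e.g., \cite[Ch.~II]{PP12}). The \emph{soberification} $\sob Y=\pt\Omega Y$ of a space $Y$ is the set of completely prime filters of $\Omega Y$, with open sets $\sigma(U)=\{P\mid U\in P\}$ for $U\in\Omega Y$. A continuous map $g$ is sent to $\sob g(P)=\{V\mid g^{-1}(V)\in P\}$. The map $\lambda_Y:Y\to\sob Y$ takes a point to its filter of open neighborhoods, and $\lambda_{\sob Y}$ is a homeomorphism. Continuous maps $f:X\to\sob Y$ correspond bijectively to frame morphisms $f^\sharp:\Omega Y\to\Omega X$, where
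\[
f^\sharp(U)=f^{-1}(\sigma(U))=\{x\in X\mid U\in f(x)\}.
\]

\begin{definition}\cite[Sec.~6]{BRSW25}\label{def: sober}
The objects of $\TopS$ are topological spaces, and its morphisms from $X$ to $Y$, called \emph{sober maps}, are the continuous maps $X\to\sob Y$. The identity on $X$ is $\lambda_X$, and the composite of $f:X\to\sob Y$ and $g:Y\to\sob Z$ is $g\bullet f=\lambda_{\sob Z}^{-1}\circ\sob g\circ f$.
\end{definition}

\begin{theorem}\label{thm: duality}
$\TopS$ is dually equivalent to $\SMTP$. This restricts to a dual equivalence between the full subcategories of $T_D$-spaces and of spatial $T_D$-algebras.
\end{theorem}

\begin{proof}
For $f,g$ as in Definition~\ref{def: sober}, $x\in X$, and $W\in\Omega Z$,
\[
W\in(g\bullet f)(x)\iff\sigma(W)\in\sob g(f(x))\iff g^\sharp(W)\in f(x).
\]
Thus, $(g\bullet f)^\sharp=f^\sharp\circ g^\sharp$. Also, $\lambda_X^\sharp=\id_{\Omega X}$. By Corollary~\ref{cor: category}, $X\mapsto\Pow X$ and $f\mapsto\widehat{f^\sharp}$ therefore define a full and faithful contravariant functor from $\TopS$ to $\SMTP$. It is essentially surjective because isomorphic MT-algebras have isomorphic frames of open elements, and so are isomorphic in $\MTP$. Finally, $\Pow X$ is a $T_D$-algebra iff every singleton is locally closed, which is the definition of a $T_D$-space.
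\end{proof}

\section*{Table of categories}

The first three categories below are equivalent, and the last two are dual to each other.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
{\bf Category} & {\bf Objects} & {\bf Morphisms} & \\
\hline\hline
$\Frm$ & frames & frame morphisms & Section~\ref{sec: boolean}\\ \hline
$\MTP$ & MT-algebras & proximity morphisms & Corollary~\ref{cor: category}\\ \hline
$\TDMTP$ & $T_D$-algebras & proximity morphisms & Theorem~\ref{thm: main}\\ \hline\hline
$\SMTP$ & spatial MT-algebras & proximity morphisms & Theorem~\ref{thm: duality}\\ \hline
$\TopS$ & topological spaces & sober maps & Definition~\ref{def: sober}\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{BRSW26}

\bibitem[BD74]{BD74}
R.~Balbes and P.~Dwinger.
\newblock {\em Distributive lattices}.
\newblock University of Missouri Press, 1974.

\bibitem[Bez12]{Bez12}
G.~Bezhanishvili.
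\newblock De Vries algebras and compact regular frames.
\newblock {\em Appl. Categ. Structures}, 20(6):569--582, 2012.

\bibitem[BGJ13]{BGJ13}
G.~Bezhanishvili, D.~Gabelaia, and M.~Jibladze.
\newblock Funayama's theorem revisited.
\newblock {\em Algebra Universalis}, 70(3):271--286, 2013.

\bibitem[BH26]{BH26}
G.~Bezhanishvili and W.~H. Holliday.
\newblock A new proof of Funayama's theorem.
\newblock arXiv:2603.23464, 2026.

\bibitem[BR23]{BR23}
G.~Bezhanishvili and R.~Raviprakash.
\newblock McKinsey-Tarski algebras: an alternative pointfree approach to topology.
\newblock {\em Topology Appl.}, 339:Paper No. 108689, 2023.

\bibitem[BRSW25]{BRSW25}
G.~Bezhanishvili, R.~Raviprakash, A.~L. Suarez, and J.~Walters-Wayland.
\newblock The Funayama envelope as the $T_D$-hull of a frame.
\newblock arXiv:2501.14162, 2025. Statement numbers refer to the version of January 2025.

\bibitem[BRSW26]{BRSW26}
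G.~Bezhanishvili, R.~Raviprakash, A.~L. Suarez, and J.~Walters-Wayland.
\newblock McKinsey-Tarski algebras and Raney extensions.
\newblock {\em Appl. Categ. Structures}, 34, 2026. arXiv:2509.01233.

\bibitem[Fun59]{Fun59}
N.~Funayama.
\newblock Imbedding infinitely distributive lattices completely isomorphically into Boolean algebras.
\newblock {\em Nagoya Math. J.}, 15:71--81, 1959.

\bibitem[Gr{\"a}11]{Gra11}
G.~Gr{\"a}tzer.
\newblock {\em Lattice theory: foundation}.
\newblock Birkh\"auser, Basel, 2011.

\bibitem[Joh82]{Joh82}
P.~T. Johnstone.
\newblock {\em Stone spaces}.
\newblock Cambridge University Press, Cambridge, 1982.

\bibitem[MT44]{MT44}
J.~C.~C. McKinsey and A.~Tarski.
\newblock The algebra of topology.
\newblock {\em Ann. of Math. (2)}, 45:141--191, 1944.

\bibitem[PP12]{PP12}
J.~Picado and A.~Pultr.
\newblock {\em Frames and locales}.
\newblock Birkh\"auser, Basel, 2012.

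\bibitem[Sik69]{Sik69}
R.~Sikorski.
\newblock {\em Boolean algebras}.
\newblock Springer-Verlag, New York, third edition, 1969.

\end{thebibliography}

\end{document}
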